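\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assu}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{Private Monitoring and One-Dimensional Shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender signals a Gaussian type to a myopic receiver who monitors her
privately, while she sees only a noisy public signal of his response. Cisternas
and Kolb (2020) prove that a linear Markov equilibrium exists for horizons up to
a constant over the prior variance, by applying Brouwer's theorem to a
multidimensional boundary value problem. I give a short, self-contained proof
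that uses the intermediate value theorem instead. Once the sender's value is
measured per unit of the receiver's precision, and time is measured by the weight
of her type in her second-order belief, only one number remains to be chosen. The
equilibrium equations never have to be expanded, and general quadratic payoffs
are covered at no extra cost.
\end{abstract}

\section{Introduction}

A sender who cannot see how her actions were received has to guess what her
audience believes. Her guess rests on what she has done, so it is private, and
the audience has to guess it in turn. \citet{CK20}, henceforth CK, found a class
of linear-quadratic-Gaussian games in which this regress stops at the sender's
second-order belief. Their main result (Theorem 2) is that a linear Markov
equilibrium (LME) exists when the horizon is below a constant over the prior
variance, even if the receiver cares directly about the sender's type.

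The obstacle is that learning runs forward in time while incentives run backward.
This paper gives a simpler way around it. The argument consists of two
verification lemmas and one application of the intermediate value theorem. Its
only outside inputs are the linear filtering equations, It\^o's formula, and the
local theory of ordinary differential equations (ODEs).

\paragraph{Equilibrium construction.} CK take the coefficients of the sender's
strategy as unknowns. This produces a long system of ODEs with endogenous,
nonlinear terminal conditions, and the value function has to be recovered
afterwards. I take as the unknown the sender's value function divided by the
receiver's precision $\pi$. Call it $Q$. Its terminal condition is $Q=0$. Both
strategies are rational functions of $Q$ and of the weight $\chi$ that the
sender's second-order belief puts on her type. In particular, they do not depend
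on $\pi$.

\paragraph{Existence of LME and technical contribution.} CK shoot in one
dimension under private values, where $\chi$ is a known function of the
receiver's variance. Under common values they turn to a fixed point in several
dimensions. It turns out that one dimension suffices in both cases. Without
discounting, $Q$ and $\chi$ both move at speeds proportional to $1/\pi$, so
$dQ/d\chi$ does not involve $\pi$. Choose the final value $c$ of $\chi$ and solve
for $Q$ backward from $\chi=c$ to $\chi=0$. The outcome is an equilibrium for
\emph{some} horizon, given by an integral. That horizon is continuous in $c$ and
vanishes at $c=0$, so every short horizon is attained.

Several parts of the original proof then become unnecessary: the explicit
coefficient ODEs, the self-map estimates, the fixed-point theorem, the comparison
arguments for the learning and signaling coefficients, and the recovery of the
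remaining coefficients of the value function.

\paragraph{Related Literature.} The model, the equilibrium concept, the three
belief states and the representation of the second-order belief are due to CK.
Lemma \ref{lem:beliefs} below restates the parts of their Lemmas 1 and 3 that are
needed. It is proved here, by checking their formulas rather than deriving them.
CK's existence proof adapts a method in \citet{Keller}. The journal version
\citep{CK25} treats general payoffs and discounting, as well as terminal payoffs,
which I do not consider. It again obtains existence from a fixed point, there in
a space of paths for the learning coefficients. What is new here is the proof,
not the fact of existence.

One-dimensional shooting on a terminal variance is used by \citet{BCT} in a
symmetric oligopoly, and by CK in their Theorem 1. The two devices that I combine
are classical in other settings. Integrating from one end and then rescaling to
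meet a condition at the other goes back to \citet{Topfer}, and \citet{Kyle}
treats the terminal variance of his sequential auction in this way. Regarding the
length of the interval as a function of the shooting parameter is the time-map
method \citep[see][]{Schaaf}. Finally, \citet{Babichenko} studies more general
games with endogenous private signals, and characterizes their equilibria as
fixed points in impulse responses.

\section{Application: The Leadership Game}\label{sec:leader}

CK state their theorem for the following game. A patient leader knows a state
$\theta$ with prior variance $\gamma^o$, takes action $a$, and earns the flow
$-(a-\theta)^2-(a-\hat a)^2$ over $[0,T]$. A myopic follower plays
\[
\hat a_t=\hat u_{\hat a\theta}\,\hat\E_t[\theta]+\hat u_{\hat aa}\,\hat\E_t[a_t],
\qquad \hat u_{\hat a\theta}>-1,\quad \hat u_{\hat aa}<2,\quad
(\hat u_{\hat a\theta},\hat u_{\hat aa})\neq(0,0),
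\]
where $\hat\E_t$ is his expectation. Each sees the other's action through
Brownian noise, as described below. The theorem asserts that there is a positive
threshold $T(\gamma^o)$ of order $1/\gamma^o$ such that, for $T<T(\gamma^o)$, an
LME based on CK's boundary value problem (BVP) exists, and that the leader's
action loads positively on $\theta$ in such an equilibrium.

After dividing the leader's payoff by four, this game is the case $r=0$,
$u_0=\hat u_0=0$, $u_{a\theta}=u_{a\hat a}=1/2$ of the next section's model. CK's
theorem therefore follows from Theorem \ref{thm:main} and Remarks \ref{rem:bvp}
and \ref{rem:sign} below.

\section{General Model}\label{sec:model}

\paragraph{Players, Actions and Payoffs.} At each $t\in[0,T]$ a sender (she)
chooses $a_t\in\mathbb R$ and a receiver (he) chooses $\hat a_t\in\mathbb R$.
Their flow payoffs $U(a,\hat a,\theta)$ and $\hat U(a,\hat a,\theta)$ are
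quadratic, and each is strictly concave in the player's own action. The sender
discounts at rate $r\ge0$, and the receiver is myopic. After rescaling payoffs,
\[
\partial_aU=u_0+u_{a\theta}\theta+u_{a\hat a}\hat a-a,\qquad
\partial_{\hat a}\hat U=\hat u_0+\hat u_{\hat a\theta}\theta+\hat u_{\hat aa}a-\hat a .
\]

\begin{assu}\label{assu}
$u_{a\theta}\neq0$ and $\rho:=u_{a\hat a}\hat u_{\hat aa}\neq1$.
\end{assu}

This is weaker than Assumption 1 in CK, which requires among other things that
$u_{a\theta}(u_{a\theta}+u_{a\hat a}\hat u_{\hat a\theta})>0$ and $\rho<1$.

\paragraph{Information.} The type is $\theta\sim\mathcal N(\mu,\gamma^o)$ with
$\gamma^o>0$. The signals are
\begin{equation}\label{eq:signals}
dX_t=\hat a_t\,dt+\sigma_X\,dZ^X_t,\qquad dY_t=a_t\,dt+\sigma_Y\,dZ^Y_t,
\end{equation}
where $\sigma_X,\sigma_Y\in(0,\infty)$, and $Z^X,Z^Y$ are Brownian motions
independent of each other and of $\theta$. The sender observes $(\theta,X)$ and
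the receiver observes $(X,Y)$. Their conditional expectations are $\E_t$ and
$\hat\E_t$, and $\mathcal F^X_t$ is the public information. Write
$\kappa:=\sigma_Y^2/\sigma_X^2$.

\paragraph{Strategies and Equilibrium Concept.} A strategy is a progressively
measurable function of the player's observations. It is admissible if the outcome
\eqref{eq:signals} is well defined and the player's action is square integrable
over states and time. A linear Markov profile has the form
\begin{align}
a_t&=\beta_{0t}+\beta_{1t}M_t+\beta_{2t}L_t+\beta_{3t}\theta,\label{eq:a}\\
\hat a_t&=\delta_{0t}+\delta_{1t}\hat M_t+\delta_{2t}L_t,\label{eq:ahat}
\end{align}
with continuous deterministic coefficients. The state $\hat M$ is computed from
the receiver's history, $M$ from the sender's, and $L$ from $X$.

\begin{definition}\label{def}
A linear Markov profile is an LME if the following hold.
\begin{enumerate}
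\item[(i)] If the sender follows \eqref{eq:a}, then under any admissible play by
the receiver, $\hat M_t=\hat\E_t[\theta]$ and the action \eqref{eq:ahat} maximizes
his expected flow payoff at each $t$.
\item[(ii)] If the receiver follows \eqref{eq:ahat}, then under any admissible
play by the sender, $M_t=\E_t[\hat M_t]$, and following \eqref{eq:a} from any time
$t$ onward maximizes her expected continuation payoff.
\item[(iii)] If both follow the profile, then $L_t=\E[\theta\mid\mathcal F^X_t]$.
\end{enumerate}
\end{definition}

Thus optimality is required against all admissible deviations, linear or not, and
also after a player's own past deviations.

\section{Equilibrium Analysis: Linear Markov Equilibria}\label{sec:analysis}

Time subscripts are dropped when no confusion can result.

\subsection{Belief States}

Fix the coefficients in \eqref{eq:a}--\eqref{eq:ahat}. Suppose that $C^1$
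functions $\pi$ and $\chi<1$ satisfy
\begin{equation}\label{eq:learning}
\dot\pi=\alpha_3^2,\qquad
\pi\dot\chi=G:=\alpha_3^2(1-\chi)-\kappa\chi^2\delta_1^2,\qquad
\pi_0=\sigma_Y^2/\gamma^o,\quad\chi_0=0,
\end{equation}
where
\begin{equation}\label{eq:alpha}
\alpha_0=\beta_0,\qquad\alpha_2=\beta_2+(1-\chi)\beta_1,\qquad
\alpha_3=\beta_3+\chi\beta_1 .
\end{equation}
Put $\gamma:=\sigma_Y^2/\pi$, $k:=\alpha_3/\pi$ and
$g:=\kappa\chi\delta_1/\pi$. \emph{Define} the states, after every history, by
$\hat M_0=M_0=L_0=\mu$ and the linear equations
\begin{align}
d\hat M&=k\,[dY-(\alpha_0+\alpha_2L+\alpha_3\hat M)\,dt],\label{eq:Mhat}\\
dM&=k\,[a-(\alpha_0+\alpha_2L+\alpha_3M)]\,dt
     +g\,[dX-(\delta_0+\delta_1M+\delta_2L)\,dt],\label{eq:M}\\
(1-\chi)\,dL&=g\,[dX-(\delta_0+\delta_1L+\delta_2L)\,dt].\label{eq:L}
\end{align}
By linearity, \eqref{eq:a} and \eqref{eq:ahat} are then admissible. The first
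lemma confirms that the states are the intended beliefs.

\begin{lemma}[Beliefs]\label{lem:beliefs}\strut
\begin{enumerate}
\item[(i)] If the sender follows \eqref{eq:a}, then, whatever the receiver does,
\begin{equation}\label{eq:rep}
M=\chi\theta+(1-\chi)L,\qquad a=\alpha_0+\alpha_2L+\alpha_3\theta,
\end{equation}
and his posterior over $\theta$ is $\mathcal N(\hat M_t,\gamma_t)$.
\item[(ii)] If the receiver follows \eqref{eq:ahat}, then, whatever the sender
does, her posterior over $\hat M_t$ is $\mathcal N(M_t,\gamma_t\chi_t)$, and
$\sigma_X\,dZ:=dX-(\delta_0+\delta_1M+\delta_2L)\,dt$ defines a Brownian motion
$Z$ in her filtration.
\item[(iii)] If both follow the profile, then $L_t=\E[\theta\mid\mathcal F_t^X]$.
\end{enumerate}
\end{lemma}

So $\pi$ is the receiver's precision in units of $1/\sigma_Y^2$, and $\alpha_3$ is
the \emph{signaling coefficient}, the total weight of the type in the sender's
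action.

\subsection{Dynamic Programming and the Boundary Value Problem}

Let $\mathcal P$ be the finite-dimensional space of polynomials of degree at most
two in $z=(\theta,m,\ell)$, where $m$ and $\ell$ stand for values of $M$ and $L$.
I look for a value function
\[
V(t,z)=\pi_tQ_t(z)+v_t,\qquad Q_t\in\mathcal P,\quad v_t\in\mathbb R .
\]
The reason for the factor $\pi$ is that the sender's marginal gain from moving
$M$ becomes $k\,\partial_mV=\alpha_3\,\partial_mQ$, in which $\pi$ has cancelled.

\paragraph{Strategies as functions of $(Q,\chi)$.} Write
$\partial_mQ=w_0+w_1m+w_2\ell+w_3\theta$. The two players' first-order conditions
will be
\begin{gather}
\delta_0=\hat u_0+\hat u_{\hat aa}\alpha_0,\qquad
\delta_1=\hat u_{\hat a\theta}+\hat u_{\hat aa}\alpha_3,\qquad
\delta_2=\hat u_{\hat aa}\alpha_2,\label{eq:focR}\\
a^*(z):=\beta_0+\beta_1m+\beta_2\ell+\beta_3\theta
=u_0+u_{a\theta}\theta+u_{a\hat a}\,\bar a(z)+\alpha_3\,\partial_mQ(z),
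\label{eq:focS}
\end{gather}
where $\bar a(z):=\delta_0+\delta_1m+\delta_2\ell$ and \eqref{eq:focS} is an
identity in $z$. These conditions express $\vec\delta$ and $\vec\beta$ in terms of
$\vec\alpha$ and $Q$. Substituting them turns \eqref{eq:alpha} into the triangular
linear system
\begin{equation}\label{eq:tri}
\begin{aligned}
(1-\rho\chi-w_3-\chi w_1)\,\alpha_3&=u_{a\theta}+u_{a\hat a}\hat u_{\hat a\theta}\chi,\\
(1-\rho)\,\alpha_2&=(1-\chi)u_{a\hat a}(\hat u_{\hat a\theta}+\hat u_{\hat aa}\alpha_3)
                   +\alpha_3\,[w_2+(1-\chi)w_1],\\
(1-\rho)\,\alpha_0&=u_0+u_{a\hat a}\hat u_0+\alpha_3w_0 .
\end{aligned}
\end{equation}
Hence \eqref{eq:alpha}, \eqref{eq:focR} and \eqref{eq:focS} have a unique solution
$(\vec\alpha,\vec\beta,\vec\delta)$, which is smooth in $(Q,\chi)$, on the open
set
\[
\mathcal D:=\{(Q,\chi)\in\mathcal P\times\mathbb R:\ \chi<1,\
1-\rho\chi-w_3-\chi w_1\neq0\}.
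\]
From now on these coefficients, and $G$ in \eqref{eq:learning}, are regarded as
functions on $\mathcal D$. The origin lies in $\mathcal D$, and
\begin{equation}\label{eq:origin}
\alpha_3(0,0)=u_{a\theta}\neq0,\qquad G(0,0)=u_{a\theta}^2>0 .
\end{equation}

\paragraph{The boundary value problem.} For $(Q,\chi)\in\mathcal D$, define
\[
h(a,z):=U(a,\bar a(z),\theta)
+\alpha_3(a-\alpha_0-\alpha_2\ell-\alpha_3m)\,\partial_mQ
+\frac{\kappa\chi\delta_1^2}{1-\chi}(m-\ell)\,\partial_\ell Q+\alpha_3^2\,Q .
\]
By \eqref{eq:focS}, $\partial_ah=a^*(z)-a$. Therefore
\begin{equation}\label{eq:square}
h(a,z)=H(z)-\tfrac12\,(a-a^*(z))^2,\qquad\text{where } H(z):=h(a^*(z),z).
\end{equation}
Since $a^*$ is affine in $z$, the polynomial $H=H(Q,\chi)$ belongs to
$\mathcal P$. Nothing about $H$ will be needed except that it is a smooth map
$\mathcal D\to\mathcal P$ determined by the payoffs and $\kappa$. The BVP is
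\begin{equation}\label{eq:bvp}
\begin{gathered}
\pi\,(\dot Q-rQ)=-H(Q,\chi),\qquad\pi\dot\chi=G(Q,\chi),\qquad
\dot\pi=\alpha_3(Q,\chi)^2,\\
Q_T=0,\qquad\chi_0=0,\qquad\pi_0=\sigma_Y^2/\gamma^o .
\end{gathered}
\end{equation}

\begin{lemma}[Verification]\label{lem:verify}
Let $(Q,\chi,\pi)$ be a $C^1$ solution of \eqref{eq:bvp} with
$(Q_t,\chi_t)\in\mathcal D$ for all $t$. Then the coefficients
$\vec\beta(Q_t,\chi_t)$ and $\vec\delta(Q_t,\chi_t)$, with the states
\eqref{eq:Mhat}--\eqref{eq:L}, form an LME. The sender's value function is
$V=\pi_tQ_t+v_t$ for a deterministic $v$. It solves her Hamilton--Jacobi--Bellman
(HJB) equation, with maximizer $a^*$.
\end{lemma}

\subsection{Existence of Linear Markov Equilibria}

Let $r=0$. By \eqref{eq:origin}, $\chi$ is strictly increasing as long as
$(Q,\chi)$ is near the origin, so it can serve as the clock. Dividing the first
and third ODEs in \eqref{eq:bvp} by the second suggests solving
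\begin{equation}\label{eq:clock}
\frac{dQ}{d\chi}=-\frac HG,\qquad
\frac{d\log\pi}{d\chi}=\frac{\alpha_3^2}{G},\qquad
\frac{dt}{d\chi}=\frac\pi G .
\end{equation}
The first equation is self-contained and the other two are quadratures. Given
$c=\chi_T$, each of the three has exactly one boundary condition: $Q=0$ at
$\chi=c$, and $(\pi,t)=(\pi_0,0)$ at $\chi=0$. It only remains to choose $c$ so
that $t=T$ at $\chi=c$.

\begin{theorem}[Existence of LME]\label{thm:main}
Let $r=0$ and let Assumption \ref{assu} hold. There is a constant $C>0$, depending
only on the payoffs and on $\kappa$, such that an LME exists whenever
\[
0<T\le T(\gamma^o):=C\sigma_Y^2/\gamma^o .
\]
It comes from a solution of \eqref{eq:bvp}, and its signaling coefficient
$\alpha_{3t}$ has the strict sign of $u_{a\theta}$ for all $t\in[0,T]$.
\end{theorem}

Two remarks connect this statement with CK's formulation.

\begin{remark}[The BVP of CK]\label{rem:bvp}
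CK define their BVP (Section 4.2) by solving the first-order condition for the
coefficients of $\partial_mV$ in terms of $\vec\beta$, and substituting the result
into the HJB equation. Their unknowns are $\vec\beta$, $\gamma$, $\chi$ and the
coefficients $v_6,v_8$ of $\ell^2$ and $\theta\ell$ in $V$. In the equilibrium
above, $V$ solves that HJB equation, all coefficients are $C^1$, and
$\alpha_3\ne0$, so the substitution is valid. Moreover, $Q_T=0$ gives
$v_{6T}=v_{8T}=0$ and reduces \eqref{eq:focR}--\eqref{eq:focS} to static best
replies at $T$, which are their terminal conditions. The equilibrium therefore
solves their BVP.\footnote{I use the definition in their Section 4.2 because the
expanded system printed in their Appendix B.2 appears to contain a slip when
$\hat u_{\hat aa}\neq1$. Its terminal value for $\beta_2/(1-\chi)$ must be
multiplied by $\hat u_{\hat aa}/(2-\hat u_{\hat aa})$ to match Section 4.2. The
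proof of Theorem \ref{thm:main} also solves the system as printed. There, too,
$\gamma$ enters the other six ODEs only as a common factor, so one lets $Q$ stand
for the five backward variables and starts it at its printed terminal value
instead of zero.}
\end{remark}

\begin{remark}[Sign of the signaling coefficient]\label{rem:sign}
Under CK's stronger assumption, the sign conclusion holds in \emph{every} LME of
this form with a quadratic value function and $\chi\in[0,1)$. Any such equilibrium
satisfies the first line of \eqref{eq:tri}. Its right-hand side lies between
$u_{a\theta}$ and $u_{a\theta}+u_{a\hat a}\hat u_{\hat a\theta}$, which have the
same strict sign, so the continuous function $\alpha_3$ never vanishes. At time
$T$ we have $w_1=w_3=0$ and $1-\rho\chi_T>0$, so $\alpha_3$ has the sign of
$u_{a\theta}$.
\end{remark}

\section{Extension: Discounting}\label{sec:ext}

CK's theorem assumes $r=0$, but their Appendix B.3 sketches a proof for the
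general model. When $r>0$, the precision no longer drops out of $dQ/d\chi$.
However, the boundary values in \eqref{eq:bvp} are constants, so the standard
short-horizon contraction for forward-backward systems
\citep[as in][]{Antonelli} applies directly.

\begin{proposition}\label{prop:r}
The conclusion of Theorem \ref{thm:main} holds for every $r\ge0$, with a constant
$C'>0$ in place of $C$ that depends only on the payoffs and on $\kappa$.
\end{proposition}

\section{Conclusion}

Common values destroy the closed-form link between the two learning coefficients,
but they leave intact the scaling of the game in the receiver's precision. That
scaling is enough to make the existence problem one-dimensional. Like CK's, the
result is limited to bounded values of $\gamma^oT$, and it does not assert
uniqueness. Existence for a longer horizon would follow from showing that the
scalar function $\Phi$ in the proof of Theorem \ref{thm:main} can be continued
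until it reaches $\gamma^oT/\sigma_Y^2$. I leave that question open.

\appendix
\numberwithin{equation}{section}

\section{Proofs for Section \ref{sec:analysis}}

\paragraph{Preliminary results.} Two textbook facts are used.

\emph{Linear filtering} \citep[Theorems 12.6 and 12.7]{LS}. Let a scalar signal
$\xi$ and a vector observation $O$, with $O_0=0$, satisfy
\[
d\xi=(A+f\xi)\,dt+s\,dW,\qquad dO=(B+j\xi)\,dt+\Sigma\,dW' .
\]
Here $f,s,j$ are continuous and deterministic, and $\Sigma$ is a constant
invertible matrix. The Brownian motions $W$ and $W'$, the Gaussian (possibly
constant) variable $\xi_0$, and an initially observed variable $\eta$ are mutually
independent. The inputs $A$ and $B$ are square-integrable nonanticipating
functions of $(\eta,O)$.\footnote{No higher moment of $A$ is needed. Subtracting
from $\xi$ the observable solution of $\dot x=A+fx$, $x_0=0$, reduces the claim to
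the case $A=0$.} Then, given $\eta$ and $(O_u)_{u\le t}$, the law of $\xi_t$ is
$\mathcal N(\bar\xi_t,S_t)$, where $(\bar\xi,S)$ starts from the mean and variance
of $\xi_0$ and is the unique solution of
\[
d\bar\xi=(A+f\bar\xi)\,dt+S\,(\Sigma^{-1}j)^{\mathsf T}dI,\qquad
\dot S=2fS+s^2-S^2\|\Sigma^{-1}j\|^2 .
\]
The innovation $dI:=\Sigma^{-1}[dO-(B+j\bar\xi)\,dt]$ is a Brownian motion in the
observer's filtration.

\emph{Initial value problems} \citep[Chapter 2]{Teschl}. An ODE with a $C^1$
right-hand side on an open set has a unique solution through each point. The
solution can be continued as long as it stays in a compact subset, and it is
jointly continuous in the independent variable and the initial point.

\begin{proof}[Proof of Lemma \ref{lem:beliefs}]
(i) Let $\Delta:=M-\chi\theta-(1-\chi)L$. By \eqref{eq:alpha}, the strategy
\eqref{eq:a} reads $a=\alpha_0+\alpha_2L+\alpha_3\theta+\beta_1\Delta$. When
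\eqref{eq:L} is subtracted from \eqref{eq:M}, the $dX$ terms cancel, leaving
\[
\dot\Delta=k\,[\alpha_3(\theta-M)+\beta_1\Delta]-g\delta_1(M-L)-\dot\chi\,(\theta-L).
\]
Now $\theta-M=(1-\chi)(\theta-L)-\Delta$ and $M-L=\chi(\theta-L)+\Delta$, while
\eqref{eq:learning} says that $\dot\chi=k\alpha_3(1-\chi)-g\delta_1\chi$. The
terms in $\theta-L$ therefore cancel, and
$\dot\Delta=(k\beta_1-k\alpha_3-g\delta_1)\Delta$. Since $\Delta_0=0$, we get
$\Delta\equiv0$, which is \eqref{eq:rep}.

Apply the filter with $\xi=\theta$, $A=f=s=0$, $O=(X,Y)$,
$B=(\hat a,\alpha_0+\alpha_2L)$, $j=(0,\alpha_3)$ and
$\Sigma=\operatorname{diag}(\sigma_X,\sigma_Y)$. The variance equation
$\dot S=-S^2\alpha_3^2/\sigma_Y^2$, $S_0=\gamma^o$, is solved by
$S=\sigma_Y^2/\pi=\gamma$. The gain is then $\gamma\alpha_3/\sigma_Y^2=k$, so the
equation for the mean is \eqref{eq:Mhat}.

(ii) Apply the filter with $\xi=\hat M$, $O=X$ and $\eta=\theta$. By
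\eqref{eq:signals}, \eqref{eq:ahat} and \eqref{eq:Mhat}, the data are
\[
A=k(a-\alpha_0-\alpha_2L),\quad f=-k\alpha_3,\quad s=k\sigma_Y,\quad
B=\delta_0+\delta_2L,\quad j=\delta_1,\quad\Sigma=\sigma_X .
\]
The function $S=\gamma\chi=\sigma_Y^2\chi/\pi$ starts at zero and, by
\eqref{eq:learning}, solves the variance equation:
\[
\dot S=\frac{\sigma_Y^2}{\pi^2}\big[\alpha_3^2(1-2\chi)-\kappa\chi^2\delta_1^2\big]
=-2k\alpha_3S+k^2\sigma_Y^2-\frac{S^2\delta_1^2}{\sigma_X^2}.
\]
The gain is $S\delta_1/\sigma_X^2=g$. So the equation for the mean is
\eqref{eq:M}, and the innovation is $Z$.

(iii) Both players observe $X$, so (i), (ii) and iterated expectations give
$\E[M_t\mid\mathcal F_t^X]=\E[\hat M_t\mid\mathcal F^X_t]
=\E[\theta\mid\mathcal F_t^X]$. Conditioning the first equation in \eqref{eq:rep}
on $\mathcal F^X_t$ then yields $(1-\chi_t)(\E[\theta\mid\mathcal F^X_t]-L_t)=0$,
and $\chi_t<1$.
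\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:verify}]
Equations \eqref{eq:learning} and \eqref{eq:alpha} hold, so Lemma
\ref{lem:beliefs} gives all the statements about beliefs in Definition \ref{def}.
By its part (i), the receiver's best reply is
$\hat u_0+\hat u_{\hat a\theta}\hat M+\hat u_{\hat aa}
(\alpha_0+\alpha_2L+\alpha_3\hat M)$. By \eqref{eq:focR}, this is \eqref{eq:ahat}.

Now let the sender use any admissible strategy $a$, and put
$z_t=(\theta,M_t,L_t)$. By part (ii) of that lemma, her expected flow is
$\E_t[U]=U(a_t,\bar a(z_t),\theta)
+\frac12(\partial^2_{\hat a}U)\,\delta_1^2\gamma\chi$, and
\[
dM=k\,(a-\alpha_0-\alpha_2L-\alpha_3M)\,dt+g\sigma_X\,dZ,\qquad
dL=\frac{g}{1-\chi}\,[\delta_1(M-L)\,dt+\sigma_X\,dZ].
\]
Collect the variance term and the second-order It\^o term in
\[
n_t:=\tfrac12(\partial^2_{\hat a}U)\,\delta_1^2\gamma\chi
+\tfrac12\,\pi g^2\sigma_X^2\Big(\partial_m+\frac{1}{1-\chi}\,\partial_\ell\Big)^2Q_t .
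\]
This is deterministic because $Q_t$ is quadratic. Set
$v_t:=\int_t^Te^{-r(s-t)}n_s\,ds$ and $V:=\pi_tQ_t+v_t$, and let $\mathcal L^aV$
be the drift of $V(t,z_t)$. Using $\dot\pi=\alpha_3^2$, $\pi k=\alpha_3$ and
$\pi g=\kappa\chi\delta_1$, and then \eqref{eq:square} and \eqref{eq:bvp},
\[
\E_t[U]+\mathcal L^aV-rV
=\pi(\dot Q-rQ)+h(a,z)+(\dot v-rv+n)=-\tfrac12\,(a-a^*(z))^2 .
\]
Maximizing over $a$ gives the HJB equation.

The process $z$ solves a linear equation with a square-integrable input, so
$\E[\sup_t\|z_t\|^2]<\infty$. The integrand of $dZ$ in $dV(t,z_t)$ is affine in
$z_t$, so the stochastic integral is a martingale. Since $V(T,\cdot)=0$, It\^o's
formula gives, for every $t$,
\[
\E_t\!\int_t^Te^{-r(s-t)}U(a_s,\hat a_s,\theta)\,ds
=V(t,z_t)-\tfrac12\,\E_t\!\int_t^Te^{-r(s-t)}\big(a_s-a_s^*(z_s)\big)^2ds .
\]
Whatever she did before $t$, her continuation payoff is thus at most $V(t,z_t)$,
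and \eqref{eq:a} attains this bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\cdot|$ be the largest absolute value of a coefficient. By
\eqref{eq:origin}, there is $\varepsilon\in(0,1)$ such that the box
$\mathcal B:=\{|Q|\le\varepsilon,\ |\chi|\le\varepsilon\}$ lies in $\mathcal D$,
with $G>0$ and $u_{a\theta}\alpha_3>0$ on $\mathcal B$. Fix
$K>\max\{1,\max_{\mathcal B}|H/G|\}$ and put $\bar c:=\varepsilon/K$.

\medskip\noindent\textbf{Step 1}: \emph{Solve \eqref{eq:clock} for a given
terminal weight.} For $c\in[0,\bar c]$, let $q^c$ solve
\[
\frac{dq}{dx}=-\frac{H(q,x)}{G(q,x)},\qquad q(c)=0 .
\]
Its speed in $\mathcal B$ is below $K$, and $K\bar c=\varepsilon$, so $|q^c|$
cannot reach $\varepsilon$ on $[0,\bar c]$. Hence $q^c(x)$ is defined and jointly
continuous for $(c,x)\in[0,\bar c]^2$. With $\alpha_3$ and $G$ evaluated at
$(q^c(y),y)$, set
\[
P^c(x):=\exp\int_0^x\frac{\alpha_3^2}{G}\,dy,\qquad
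\tau^c(x):=\int_0^x\frac{P^c(y)}{G}\,dy .
\]

\noindent\textbf{Step 2}: \emph{Match the horizon.} The function
$\Phi(c):=\tau^c(c)$ is continuous on $[0,\bar c]$, with $\Phi(0)=0$ and
$C:=\Phi(\bar c)>0$. It depends only on the payoffs and $\kappa$. Let
$\pi_0=\sigma_Y^2/\gamma^o$ and $0<T\le C\pi_0$. By the intermediate value
theorem, $\pi_0\Phi(c)=T$ for some $c\in(0,\bar c]$.

\medskip\noindent\textbf{Step 3}: \emph{Return to calendar time.} The map
$x\mapsto\pi_0\tau^c(x)$ has a positive continuous derivative and takes $[0,c]$
onto $[0,T]$. Let $t\mapsto\chi_t$ be its inverse, and set $Q_t:=q^c(\chi_t)$ and
$\pi_t:=\pi_0P^c(\chi_t)$. Then $\chi_0=0$ and $Q_T=q^c(c)=0$, the path $\pi_t$
starts at $\pi_0$, and the chain rule gives
\[
\dot\chi=\frac G\pi,\qquad
\dot Q=-\frac HG\,\dot\chi=-\frac H\pi,\qquad
\dot\pi=\pi\,\frac{\alpha_3^2}{G}\,\dot\chi=\alpha_3^2 .
\]
So \eqref{eq:bvp} holds, and Lemma \ref{lem:verify} yields an LME. The path stays
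in $\mathcal B$, where $u_{a\theta}\alpha_3>0$.
\end{proof}

\section{Proof for Section \ref{sec:ext}}

\begin{proof}[Proof of Proposition \ref{prop:r}]
Keep $\varepsilon$ and $\mathcal B$ as above, and write $\pi=\pi_0e^{\lambda}$ and
$y=(Q,\chi,\lambda)$. The map
$F=(F_1,F_2,F_3):=e^{-\lambda}(H,G,\alpha_3^2)$ is smooth near
$\mathcal B':=\mathcal B\times[-\varepsilon,\varepsilon]$. Let $K'$ be both a
bound and a Lipschitz constant for $F$ on $\mathcal B'$, and put
$C':=\varepsilon/K'$. For a continuous path $y:[0,T]\to\mathcal B'$, define
\[
\Psi(y)_t:=\frac1{\pi_0}\left(\int_t^Te^{-r(s-t)}F_1(y_s)\,ds,\
\int_0^tF_2(y_s)\,ds,\ \int_0^tF_3(y_s)\,ds\right).
\]
Suppose $T\le C'\pi_0$. Because $e^{-r(s-t)}\le1$, the path $\Psi(y)$ stays in
$\mathcal B'$, and $\Psi$ is a contraction in the supremum norm with modulus at
most $K'T/\pi_0\le\varepsilon<1$. Its fixed point is a $C^1$ solution of
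\eqref{eq:bvp} with $(Q,\chi)$ in $\mathcal B$, where $u_{a\theta}\alpha_3>0$.
Lemma \ref{lem:verify} completes the proof.
\end{proof}

\end{document}
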